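\documentclass[12pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pain}[1]{\mathrm{P}_{\mathrm{#1}}}

\begin{document}

{\noindent\Large\bf Differential systems for the semi-classical Laguerre and hypergeometric weights and their reduction to Painlev\'e equations by comparison of three coefficients}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dzhamay, Filipuk and Stokes identified the differential systems for the recurrence coefficients of a semi-classical Laguerre weight and of the hypergeometric weight with the Hamiltonian forms of the fourth and sixth Painlev\'e equations. They did so by constructing and matching spaces of initial conditions. We give a short proof of these identifications in which every calculation is done by hand. Each Hamiltonian involved is a Laurent polynomial with three terms in one of its variables. Rescaling that variable and comparing the three coefficients produces the change of variables, the parameter correspondence, the relation between the independent variables and the equality of Hamiltonian structures at once.
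\end{abstract}

\section{Introduction}

The monic orthogonal polynomials of a positive weight are determined by their \emph{recurrence coefficients} $a_n^2$, $b_n$ through
\begin{equation}
xP_n(x)=P_{n+1}(x)+b_nP_n(x)+a_n^2P_{n-1}(x).
\end{equation}
For many semi-classical weights depending on a parameter $c$, these coefficients are governed by a pair of first-order differential equations in $c$ which is a Painlev\'e equation in unfamiliar coordinates \cite{VA18}. Finding the coordinates in which it takes a standard form is an instance of the Painlev\'e equivalence problem \cite{Cla19}.

Dzhamay, Filipuk and Stokes \cite{DFS22} solved this problem for two such systems, using the geometry of Okamoto \cite{Ok79} and Sakai \cite{Sak01}. For each system they blow up eight points, match the Picard lattice with that of a reference surface, compute the period mapping, and find a birational map inducing the matching. The uniqueness theorems of \cite{ST97,MMT99} explain why this map identifies the equations, and the final formulas are confirmed by a direct substitution. Hamiltonians for the two systems are obtained at the end.

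Other approaches are known. For the hypergeometric weight, Filipuk and Van Assche \cite{FVA18} derived the $\sigma$-form of $\Pain{VI}$, and Hu, Filipuk and Chen \cite{HFC21} reached $\Pain{VI}$ through an Ansatz solved by computer algebra. More recently, iterated regularisation has been used on related systems \cite{FMMR24,DF25}. It avoids the lattice calculations, but still proceeds through sequences of blowups.

In this paper we reverse the order of \cite{DFS22} and begin with the Hamiltonians. In suitable coordinates they have the shape
\begin{equation}\label{shape}
K=K_+(g,c)\,w+K_0(g,c)+K_-(g,c)\,w^{-1},
\end{equation}
and so do the standard Hamiltonians of $\Pain{IV}$ and $\Pain{VI}$. A rescaling of $w$ moves a factor from one outer coefficient to the other, and this is enough to pass from one Hamiltonian to the other. We prove in this way all five theorems of \cite{DFS22} (Theorems 3.9, 3.12, 4.2, 4.5 and 4.7 there), with no genericity assumption on the parameters. No surfaces or uniqueness theorems are needed, and the transformations are never substituted into the differential equations. The saving is greatest for the hypergeometric weight, where such a substitution is heavy.

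The transformations and the Hamiltonians are those of \cite{DFS22,DFS20}, and only the proof is new. We verify the Hamiltonians directly from the equations. The coordinates $(f,g)=(q,qp)$ are taken from \cite{KNY17}. Describing a non-autonomous Hamiltonian system by a $2$-form is classical; in \cite{DFS22,DFLS} it serves to compare Hamiltonians once a transformation has been found. The substitution $w\mapsto h(g)w$ is known elsewhere as a mutation of a Laurent polynomial \cite{ACGK12}.

\subsection{Background}

We take the following two differential systems as given, in the form recorded in \cite{DFS22}. A prime denotes $d/dc$, a dot denotes $d/dt$, and subscripts that are variables denote partial derivatives.

\subsubsection{Semi-classical Laguerre weight}

For the weight $x^\alpha e^{-N(x+c(x^2-x))}$ on $(0,\infty)$, studied in \cite{HC17}, write $b_n=(c-1+x)/(2c)$ and $a_n^2=(n+Ny)/(2Nc)$. The functions $x(c)$, $y(c)$ satisfy
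\begin{equation}\label{L}
\begin{aligned}
\frac{x'}{c+1}&=-\frac{Nx^2}{4c^2}+\left(\frac{N(1-c)}{4c^2}+\frac1{2c(c+1)}\right)x-\frac{Ny}{c}+\frac{\alpha}{2c},\\
\frac{y'}{c+1}&=-\frac{Ny^2}{2cx}+\left(\frac{\alpha}{2cx}+\frac{Nx}{4c^2}\right)y+\frac{nx}{4c^2}.
\end{aligned}
\end{equation}

\subsubsection{Hypergeometric weight}

For the weight $(\alpha)_k(\beta)_kc^k/((\gamma)_kk!)$ on the non-negative integers, we abbreviate
\[
m=n+\alpha+\beta,\qquad \nu=m-\gamma-1,\qquad \delta=\alpha\beta-\gamma.
\]
The variables $x_n$, $y_n$ of \cite{FVA18} are related to the recurrence coefficients by
\[
b_n=x_n+\frac{n+mc-\gamma}{1-c},\qquad \frac{1-c}{c}\,a_n^2=y_n+\sum_{k=0}^{n-1}x_k+\frac{n\nu}{1-c}.
\]
The pair $(x,y)=(x_n,y_n)$ satisfies \cite{HFC21,DFS22}
\begin{equation}\label{G}
x'=\frac{P_1}{c(c-1)s},\qquad y'=\frac{P_2}{c(c-1)s},\qquad s=x^2-mx+\alpha\beta-y,
\end{equation}
where
\begin{align*}
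P_1={}&(1-c)x^4+\bigl[2cm-\alpha-\beta-\gamma-1\bigr]x^3\\
&+\bigl[\alpha\beta+\alpha\gamma+\beta\gamma+\alpha+\beta+\gamma-c(m^2+2\alpha\beta)\bigr]x^2\\
&+\bigl[2cm\alpha\beta-\alpha\beta\gamma-\alpha\beta-\alpha\gamma-\beta\gamma\bigr]x+\alpha\beta(\gamma-c\alpha\beta)\\
&+2cy(x^2-mx+\alpha\beta)-cy^2,\\[3pt]
P_2={}&n\bigl[(m\nu-\delta)x^2-2\alpha\beta\nu x+\alpha\beta\delta\bigr]\\
&+y\bigl[(n+\nu)x^2+2(n\nu-\delta)x+\alpha\beta(1+\gamma-2n)-\gamma(\alpha+\beta)\bigr]\\
&+y^2\,(2x+n-1-\gamma).
\end{align*}
These are the polynomials printed in \cite{DFS22}, with $m$, $\nu$, $\delta$ inserted.

From now on $n,\alpha,\beta,\gamma$ and $N\neq0$ are arbitrary complex numbers, and $a_0,\dots,a_4$ denote parameters of the Painlev\'e equations. As in \cite{DFS22}, an identification is a change of variables, birational for fixed $c$, which carries one vector field to the other.

\subsection{Outline of the paper}

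Section~\ref{sec:procedure} contains the one general lemma that we need. It is applied to system \eqref{L} in Section~\ref{sec:laguerre} and to system \eqref{G} in Section~\ref{sec:hyper}.

\section{The identification procedure for three-term Hamiltonians}\label{sec:procedure}

To a Hamiltonian system
\begin{equation}\label{ham}
F(x,y)\,x'=K_y,\qquad F(x,y)\,y'=-K_x,\qquad K=K(x,y,c),
\end{equation}
we attach the $2$-form $\Omega=F\,dy\wedge dx-dK\wedge dc$. Contracting $\Omega$ with the vector field $\partial_c+(K_y\partial_x-K_x\partial_y)/F$ gives
\[
-K_x\,dx-K_y\,dy-K_c\,dc+dK=0.
\]
Since $\Omega$ has rank two, this vector field spans its kernel. Hence \emph{a change of variables which matches the $2$-forms of two systems identifies the systems}. Adding a function of $c$ to $K$ does not affect $\Omega$.

\begin{lemma}\label{lem:rescale}
Let $\lambda(c)$ and $t(c)$ be holomorphic with $\lambda t'\neq0$, let $h(g)$ be a nonzero rational function, and put $f=\lambda(c)h(g)w$. Suppose that, up to a function of $c$ alone,
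\begin{equation}\label{test}
K(w,g,c)=t'H(f,g,t)-\frac{\lambda'}{\lambda}\,g.
\end{equation}
Then
\[
\frac{dg\wedge df}{f}-dH\wedge dt=\frac{dg\wedge dw}{w}-dK\wedge dc,
\]
so $(w,g,c)\mapsto(f,g,t)$ identifies the corresponding systems.
\end{lemma}

\begin{proof}
We have $df/f=dw/w+(h_g/h)\,dg+(\lambda'/\lambda)\,dc$. Therefore
\[
\frac{dg\wedge df}{f}=\frac{dg\wedge dw}{w}+d\Bigl(\frac{\lambda'}{\lambda}g\Bigr)\wedge dc,
\qquad dH\wedge dt=d(t'H)\wedge dc,
\]
and it remains to subtract.
\end{proof}

Both examples are treated in the same three steps.
\begin{enumerate}[(Step 1)]
\item \textbf{Write the given system in Hamiltonian form}, with symplectic form $dg\wedge dw/w$ and Hamiltonian of the shape \eqref{shape}.
\item \textbf{Expand the standard Hamiltonian} in the coordinates $(f,g)=(q,qp)$, in which $dp\wedge dq=dg\wedge df/f$.
\item \textbf{Compare the coefficients} of $w$, $1$ and $w^{-1}$ in \eqref{test}.
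\end{enumerate}

\section{Semi-classical Laguerre weight}\label{sec:laguerre}

\subsection{Hamiltonian structure}

Put $w=x$ and $g=-Ny$, so that $dg\wedge dw/w=N\,dx\wedge dy/x$. Let $\lambda$ be either branch of $\sqrt{N/(2c)}$. System \eqref{L} reads
\[
x'=\frac{c+1}{2c}\Bigl[-\lambda^2x^2-\lambda^2(c-1)x+2g+\alpha\Bigr]+\frac{x}{2c},\qquad
g'=\frac{c+1}{2c}\Bigl[\lambda^2(g-n)x+\frac{g(g+\alpha)}{x}\Bigr].
\]
This is $x'=xK_g$, $g'=-xK_x$ with
\begin{equation}\label{KL}
K=\frac{c+1}{2c}\Bigl[-\lambda^2(g-n)x-\lambda^2(c-1)g+\frac{g(g+\alpha)}{x}\Bigr]+\frac{g}{2c}.
\end{equation}
In the original variables the system is $(N/x)y'=K_x$, $(N/x)x'=-K_y$, and
\begin{equation}\label{KLxy}
K=\frac{N}{4c^2}\Bigl[\bigl((c^2-1)N-2c\bigr)y+(c+1)(Ny+n)x+2c(c+1)\frac{y(Ny-\alpha)}{x}\Bigr].
\end{equation}

\subsection{The change of variables and parameter correspondence}

The standard Hamiltonian form of $\Pain{IV}$ \cite{KNY17} is
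\begin{equation}\label{P4}
\dot q=H_p,\qquad \dot p=-H_q,\qquad H=qp(p-q-t)-a_1p-a_2q,
\end{equation}
with $a_0+a_1+a_2=1$. In the coordinates $(f,g)=(q,qp)$,
\begin{equation}\label{H4}
H=-(g+a_2)f-tg+\frac{g(g-a_1)}{f}.
\end{equation}
The bracket in \eqref{KL} is $\lambda$ times \eqref{H4} as soon as $f=\lambda x$, $t=\lambda(c-1)$, $a_1=-\alpha$ and $a_2=-n$. This dictates the following result.

\begin{theorem}[{\cite[Theorems 3.9 and 3.12]{DFS22}}]\label{thm:L}
Near any $c\neq0,-1$, the change of variables
\begin{equation}\label{covL}
q=\lambda x,\qquad p=-\frac{Ny}{\lambda x},\qquad t=\lambda(c-1),\qquad \lambda^2=\frac N{2c},
\end{equation}
identifies \eqref{L} with \eqref{P4} for $a_0=\alpha+n+1$, $a_1=-\alpha$, $a_2=-n$. System \eqref{L} has the Hamiltonian \eqref{KLxy}, and
\[
N\frac{dx\wedge dy}{x}-dK\wedge dc=dp\wedge dq-dH\wedge dt.
\]
\end{theorem}

\begin{proof}
From $\lambda'/\lambda=-1/(2c)$ we get $t'=\lambda(c+1)/(2c)$. So \eqref{KL} says that $K=t'H-(\lambda'/\lambda)g$, and Lemma~\ref{lem:rescale} applies with $h=1$.
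\end{proof}

For $c\ne1$, eliminating $\lambda$ from \eqref{covL} gives the form stated in \cite{DFS22}:
\[
\frac{x}{c-1}=\frac qt,\qquad \frac{2c}{c-1}\,\frac yx=-\frac pt,\qquad 2ct^2=(c-1)^2N.
\]
The two choices of $t$ correspond to the two branches of $\lambda$.

\section{Hypergeometric weight}\label{sec:hyper}

\subsection{Hamiltonian structure}

Introduce the polynomials
\[
u=(x-\alpha)(x-\beta)-nx,\quad v=(x-1)(x-\gamma)+nx,\quad R=(x-1)(x-\alpha)(x-\beta)(x-\gamma).
\]
Thus $u=x^2-mx+\alpha\beta$, $v=x^2+(n-1-\gamma)x+\gamma$ and $s=u-y$.

\begin{lemma}\label{lem:KG}
System \eqref{G} is $x'/s=K_y$, $y'/s=-K_x$, where
\begin{equation}\label{KG}
K=\frac1{c(c-1)}\Bigl[\frac Rs-x(x+n-1-\gamma)-cy\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Since $s_x=u_x$ and $s_y=-1$, we must show that
\[
P_1=R-cs^2,\qquad P_2=u_xR-sR_x+v_xs^2 .
\]
The terms of $P_1$ without $c$ add up to $R$, and the others add up to $-c(u^2-2uy+y^2)$. This is the first identity.

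For the second, write $R=(u+nx)(v-nx)=uv+r$, where $r=nx(v-u-nx)=nx(\nu x-\delta)$. With $s=u-y$ this gives
\[
u_xR-sR_x+v_xs^2=(u_xr-ur_x)+y\,(u_xv-uv_x+r_x)+y^2v_x .
\]
The polynomials $u,v,r$ have degree at most two, and
\begin{align*}
u_xr-ur_x&=n\bigl[(m\nu-\delta)x^2-2\alpha\beta\nu x+\alpha\beta\delta\bigr],\\
u_xv-uv_x+r_x&=(n+\nu)x^2-2\delta x-m\gamma-\alpha\beta(n-1-\gamma)+n(2\nu x-\delta),\\
v_x&=2x+n-1-\gamma.
\end{align*}
These are the coefficients of $1$, $y$ and $y^2$ in $P_2$.
\end{proof}

Now put $w=1/s$ and $g=\gamma-x$. Then $dg\wedge dw/w=dx\wedge ds/s=dy\wedge dx/s$. Substituting $y=u-s$ in \eqref{KG} gives the shape \eqref{shape}:
\begin{equation}\label{KG3}
c(c-1)K=\frac Rs+cs-cu-v+\gamma .
\end{equation}

\begin{remark}
The first identity in the proof comes from the discrete system. Let $\bar s=x_n^2-(m+1)x_n+\alpha\beta-y_{n+1}$. Theorem 3.1 and the Toda equations of \cite{FVA18} read $s\bar s=R/c$ and $(c-1)x'=\bar s-s$. Eliminating $\bar s$ gives $P_1=R-cs^2$, which suggests using $s$ as a coordinate.
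\end{remark}

\subsection{Standard Hamiltonian form of $\Pain{VI}$}

Let $a_0+a_1+2a_2+a_3+a_4=1$ and $\kappa=a_2(a_1+a_2)$. The standard form \cite{KNY17} is $\dot q=H_p$, $\dot p=-H_q$, where
\begin{equation}\label{H6}
t(t-1)H=q(q-t)\,p\bigl((q-1)p-a_3\bigr)-(q-1)p\bigl[(a_0-1)q+a_4(q-t)\bigr]+\kappa(q-t).
\end{equation}
It is classical \cite{Ok87} that elimination of $p$ turns this system into the sixth Painlev\'e equation
\begin{equation}\label{P6}
\begin{aligned}
\ddot q={}&\frac12\Bigl(\frac1q+\frac1{q-1}+\frac1{q-t}\Bigr)\dot q^{\,2}-\Bigl(\frac1t+\frac1{t-1}+\frac1{q-t}\Bigr)\dot q\\
&+\frac{q(q-1)(q-t)}{t^2(t-1)^2}\Bigl(A+\frac{Bt}{q^2}+\frac{C(t-1)}{(q-1)^2}+\frac{Dt(t-1)}{(q-t)^2}\Bigr)
\end{aligned}
\end{equation}
with $(A,B,C,D)=\tfrac12(a_1^2,\,-a_4^2,\,a_3^2,\,1-a_0^2)$.

Put $(q,p)=(f,g/f)$ in \eqref{H6} and collect powers of $f$. Using $a_0+a_3+a_4-1=-a_1-2a_2$, we obtain
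\begin{equation}\label{H63}
\begin{gathered}
t(t-1)H=Vf+\frac{tU}{f}-g(g-a_0-a_4+1)-tg(g-a_3-a_4)-\kappa t,\\
U=g(g-a_4),\qquad V=(g+a_2)(g+a_1+a_2).
\end{gathered}
\end{equation}
The equations $\dot f=fH_g$, $\dot g=-fH_f$ are therefore
\begin{equation}\label{fg}
\begin{aligned}
t(t-1)\dot f&=(2g+a_1+2a_2)f^2-\bigl[2g-a_0-a_4+1+t(2g-a_3-a_4)\bigr]f+t(2g-a_4),\\
t(t-1)f\dot g&=tg(g-a_4)-(g+a_2)(g+a_1+a_2)f^2 .
\end{aligned}
\end{equation}

\subsection{The change of variables and parameter correspondence}

The outer coefficients of \eqref{KG3} have product $cR$, and those of \eqref{H63} have product $tUV$. So we split the four linear factors of $R$ between $U$ and $V$, which fixes $a_1,a_2,a_4$. The middle coefficient then fixes $a_0,a_3$.

\begin{theorem}[{\cite[Theorems 4.5 and 4.7]{DFS22}}]\label{thm:G}
For $c\neq0,1$, the change of variables
\begin{equation}\label{covG}
f=\frac{(x-\beta)(x-\gamma)}{c\,s},\qquad g=\gamma-x,\qquad t=\frac1c
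\end{equation}
identifies \eqref{G} with the standard form \eqref{fg} of $\Pain{VI}$ for
\begin{equation}\label{parG}
a_0=\gamma-\alpha-n,\quad a_1=\alpha-1,\quad a_2=1-\gamma,\quad a_3=\beta+n,\quad a_4=\gamma-\beta .
\end{equation}
System \eqref{G} has the Hamiltonian \eqref{KG}, and with $(f,g)=(q,qp)$,
\[
dp\wedge dq-dH\wedge dt=\frac{dg\wedge df}{f}-dH\wedge dt=\frac{dy\wedge dx}{s}-dK\wedge dc .
\]
\end{theorem}

\begin{proof}
The parameters \eqref{parG} satisfy $a_0+a_1+2a_2+a_3+a_4=1$. With $x=\gamma-g$ they give
\begin{align*}
U&=(x-\beta)(x-\gamma), & u&=g(g-a_0-a_4)+u(\gamma),\\
V&=(x-1)(x-\alpha), & v&=g(g-a_3-a_4+1)+v(\gamma).
\end{align*}
Thus $R=UV$ and $f=\lambda Uw$ with $\lambda=1/c$. We have $-\lambda'/\lambda=1/c$ and $t'=t(t-1)/(c-1)$, so \eqref{H63} gives
\begin{align*}
c(c-1)\Bigl(t'H-\frac{\lambda'}{\lambda}g\Bigr)&=c\,t(t-1)H+(c-1)g\\
&=cVf+\frac Uf-cg(g-a_0-a_4)-g(g-a_3-a_4+1)-\kappa\\
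&=\frac Rs+cs-cu-v+\bigl(cu(\gamma)+v(\gamma)-\kappa\bigr).
\end{align*}
By \eqref{KG3} this is $c(c-1)K$ up to a function of $c$. Lemma~\ref{lem:rescale} with $h=U$ completes the proof. The map is birational, with inverse $x=\gamma-g$, $y=u-U/(cf)$.
\end{proof}

\begin{remark}
The same proof works for any ordering $(r_1,r_2,r_3,r_4)$ of $1,\alpha,\beta,\gamma$. Take $f=(x-r_3)(x-r_4)/(cs)$, $g=r_4-x$ and
\[
(a_0,a_1,a_2,a_3,a_4)=(r_3+r_4-m,\ r_2-r_1,\ r_1-r_4,\ r_3+r_4+n-\gamma,\ r_4-r_3).
\]
For generic parameters this gives $24$ identifications.
\end{remark}

\subsection{The change of variables from the discrete system}

A second transformation was found in \cite{DFS20} from the discrete system. It has the same $f$ and $t$, while $g$ is replaced by
\begin{equation}\label{gt}
\tilde g=-\frac{(x-\gamma)\bigl[\beta(\gamma-\beta-\alpha c)+(\alpha+\beta)cx-\gamma x-(c-1)x^2+n(x-\beta+cx)+cy\bigr]}{(x-\beta)(x-\gamma)-cs}.
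\end{equation}
It differs from \eqref{covG} by one of the standard B\"acklund transformations of $\Pain{VI}$ \cite{Ok87,KNY17}, which we check in the course of the proof.

\begin{theorem}[{\cite[Theorem 4.2]{DFS22}}]\label{thm:G2}
The variables $(f,\tilde g,t)$ identify \eqref{G} with the system \eqref{fg} whose parameters are
\begin{equation}\label{parG2}
(\gamma-\alpha-n,\ \alpha-1,\ n+\beta-\gamma+1,\ -n-\beta,\ \gamma-\beta).
\end{equation}
This system is equivalent to equation \eqref{P6} for $f(t)$ with
\[
A=\tfrac12(\alpha-1)^2,\quad B=-\tfrac12(\beta-\gamma)^2,\quad C=\tfrac12(n+\beta)^2,\quad D=\tfrac12-\tfrac12(n+\alpha-\gamma)^2 .
\]
\end{theorem}

\begin{proof}
Keep the parameters \eqref{parG}. The square bracket in \eqref{gt} equals $U-cs+a_3(x-\beta)$, so
\[
\tilde g=g-\frac{a_3U}{U-cs}=g-\frac{a_3f}{f-1}.
\]
In terms of $\tilde p=\tilde g/f$, this is the shift $p=\tilde p+a_3/(q-1)$, which preserves $dp\wedge dq$. In the first term of \eqref{H6}, the factor $p((q-1)p-a_3)$ becomes $\tilde p((q-1)\tilde p+a_3)$. The second term keeps its form, except that it gains $-a_3(a_0+a_4-1)(q-t)$ and a function of $t$. Since
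\[
\kappa-a_3(a_0+a_4-1)=\kappa+a_3(a_1+2a_2+a_3)=(a_2+a_3)(a_1+a_2+a_3),
\]
the result is, up to a function of $t$, the Hamiltonian \eqref{H6} with $(a_2,a_3)$ replaced by $(a_2+a_3,-a_3)$. These are the parameters \eqref{parG2}, so the first claim follows from Theorem~\ref{thm:G}. The values of $A,B,C,D$ are read off from the formula following \eqref{P6}.
\end{proof}

Inserting \eqref{parG} and \eqref{parG2} into \eqref{fg} gives the explicit systems displayed in Theorems 4.5 and 4.2 of \cite{DFS22}, respectively.

\section{Conclusions}

Both identifications come from rescaling one variable in a three-term Hamiltonian. The parameters are read off from the linear factors of the outer coefficients and from the middle coefficient. The relation $2ct^2=(c-1)^2N$, which is hard to guess from the differential equations, is visible in the Hamiltonian \eqref{KL}.

The argument requires a Hamiltonian of the shape \eqref{shape}, so it does not replace the geometric procedure of \cite{DFS22} for an arbitrary system. Nor does it describe the spaces of initial conditions, which are of interest in their own right. For the two systems considered here, they are not needed to find or to prove the reduction to $\Pain{IV}$ and $\Pain{VI}$.

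\end{document}
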